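\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{hyp}{Assumption}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}

\def\RR{\mathbb{R}}
\def\II{\mathbb{I}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Zc{\mathcal{Z}}
\def\Veff{\tilde V}
\def\tid{\mathsf{t}}
\def\str{\mathsf{s}}
\def\wk{\mathsf{w}}
\DeclareMathOperator{\dist}{dist}

\title{Stability of synchronous orbits and tidal locking\\ for a gravitating viscoelastic body}
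\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a self-gravitating viscoelastic satellite attracted by a pointlike planet. The satellite obeys the partial differential equations of three dimensional nonlinear Kelvin--Voigt viscoelasticity, and the Newtonian potential is kept exactly. For a weakly strained spherical satellite we determine which synchronous orbits are stable: up to a small correction, they are those whose orbital angular momentum exceeds three times the spin. Solutions starting near them synchronize exponentially fast. For a body of any shape, with an analytic and elliptic stored energy, a synchronous orbit is stable at fixed angular momentum if and only if it locally minimizes the energy. We also prove that every slow, slightly strained motion starting in a weak field has a close encounter with the planet, escapes, or converges to a single synchronous orbit. The last case occurs for all such motions which are bound and have enough angular momentum. Well-posedness, compactness of orbits and nondegeneracy of the limit are not assumed. The main tool is an inequality by which the energy lost in a unit of time controls the deviation from synchronous motion.
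\end{abstract}

\section{Introduction}

This paper deals with the long time behaviour of a deformable satellite moving around a planet. The question is whether friction inside the body, which acts only on its deformations, forces the orbit to become circular and the rotation to become synchronous.

The expected answer comes from Darwin \cite{darwin}: friction lowers the energy and preserves the angular momentum, so the system should settle at a constrained minimum of the energy. This reasoning was developed by Counselman \cite{counselman} and Hut \cite{hut}. It predicts that a synchronous orbit is stable when the orbital angular momentum is more than three times the spin. These works, like the more recent models of \cite{RR17,RR24}, describe the body by finitely many variables. For an elastic continuum, circular orbits were constructed by Beig and Schmidt \cite{BS08}.

The results closest to ours are due to Bambusi and Haus. In \cite{BH} they proved local asymptotic stability of the synchronous orbit of a very rigid sphere. They assumed finitely many internal degrees of freedom, planar motion and the quadrupole approximation, and their proof, by LaSalle's principle, gives no rate of convergence. In \cite{HB} they considered the continuum equations and showed that a solution is unbounded, hits the planet, or tends to a synchronous orbit. That theorem is conditional. It assumes that the Cauchy problem is well posed, that non-impacting solutions are global, that the bounded ones are precompact, and that the relative equilibria are isolated. It does not say which alternative occurs, or which synchronous orbits are stable.

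Our aim is to obtain stability and convergence for the partial differential equations themselves. We take a three dimensional, self-gravitating, nonlinear Kelvin--Voigt body with free surface, in the exact field of the planet, and we prove three results.

The first one (Theorem \ref{th.sphere}) extends the theorem of \cite{BH} to this model and shows that its range is sharp. Let $R$ be the radius of the orbit, $\mu$ the reduced mass, $I_0$ the moment of inertia of the sphere and $k=GM$ the gravitational parameter of the planet. When $k/R$ is small, the synchronous orbit is stable if and only if a certain quantity
$$\Delta(R)=\frac{\mu R^2-3I_0}{\mu R^2+I_0}+O(k/R)$$
is positive. In that case all nearby solutions converge exponentially fast to synchronous solutions. This covers both very rigid satellites and wide orbits of a given satellite.

The second one (Theorem \ref{th.crit}) holds for any shape and for strains of any size at which the elastic operator is elliptic. If the stored energy is analytic, a synchronous orbit is stable at fixed angular momentum exactly when it is a local minimum of the energy, degenerate or not.

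The third one (Theorem \ref{th.global}) is not local in the orbital variables. In the regime of small strains it establishes the trichotomy of \cite{HB} without the four hypotheses listed above, impact being replaced by the approach to a prescribed distance. It also gives an explicit condition on the energy and the angular momentum which guarantees synchronization. The condition allows any eccentricity less than one and any obliquity.

Some restrictions remain. Our viscous stress is linear in the strain rate, whereas the finite dimensional friction in \cite{BH} may be nonlinear. We do not follow a solution through a close encounter, where the strain may become large and global existence is an open problem (see \cite{ball}). For large strains far from equilibrium we only have the conditional Theorem \ref{th.conv}. Finally, we do not compute the exponential rates.

Let us describe the proof. The main obstacle is that friction does not act on rigid motions. It was observed in \cite{HB} that, since the Newtonian field is analytic and not affine, an exactly rigid solution must be synchronous. We turn this observation into an inequality (Proposition \ref{p.obs}), which replaces LaSalle's principle. We combine it with a gradient inequality, following the method of \L ojasiewicz and Simon \cite{loj,simon,HJ}. This method was used by Absil and Kurdyka \cite{AK} to characterize the stable equilibria of analytic gradient flows. A second obstacle is that the energy does not control the norms in which the equations are well posed, and that the equations do not smooth the shape. We show that these norms relax exponentially, up to terms of lower order (Proposition \ref{p.high}). The use of viscosity to justify the energy criterion in elasticity goes back to Potier-Ferry \cite{PF}. Related results for isolated bodies are in \cite{DGMZ}, for a rigid body filled with liquid, and in \cite{CLW}, for axisymmetric viscous stars.

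Section \ref{s.conf} contains the model and Section \ref{s.kin} the comoving frame. Synchronous orbits are studied in Section \ref{s.cons}. The main theorems are stated and proved in Section \ref{s.diss}. The technical results of Section \ref{s.conf} are proved in two appendices.

\section{The configuration space}\label{s.conf}

\subsection{General setting}

The material space is a bounded connected open set $\Omega\subset\RR^3$ with smooth boundary. The density $\rho\in C^\infty(\bar\Omega)$ is positive and $m=\int_\Omega\rho$. For vector fields on $\Omega$ we write
$$\langle u,w\rangle=\int_\Omega\rho\,u\cdot w\ ,\qquad \bar u=\frac1m\int_\Omega\rho u\ .$$
We denote by $\|\cdot\|_j$ the norm of $H^j=H^j(\Omega;\RR^3)$, by $H^{-1}$ the dual of $H^1$, and by $\rho u$ the functional $\langle u,\cdot\rangle$. Bilinear forms on $H^1$ are identified with operators from $H^1$ to $H^{-1}$. For $\omega\in\RR^3$, $\hat\omega$ is the matrix of $\omega\times\cdot$. We often use the compact inclusions $H^3\subset W^{2,4}\subset C^1(\bar\Omega)$.

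An \emph{embedding} is an injective map $\zeta\in C^1(\bar\Omega;\RR^3)$ with $\det\nabla\zeta>0$ on $\bar\Omega$. A \emph{shape} is an embedding with zero mean. Positions are measured from the planet. Thus we let $\C^1$ be the set of embeddings with $0\notin\zeta(\bar\Omega)$, which is open in $C^1$, and the configuration space is $\C=\C^1\cap H^3$ with the $H^3$ topology. The center of mass is $X=\bar\zeta$. The \emph{rigid fields} at $\zeta$ are the fields $b+e\times\zeta$ with $b,e\in\RR^3$.

The kinetic energy is $\frac12\M[\dot\zeta,\dot\zeta]$, where
$$\M[u,w]=\langle u-\bar u,w-\bar w\rangle+\mu\,\bar u\cdot\bar w\ ,\qquad 0<\mu\le m\ .$$
Here $\mu=m$ if the planet is held fixed, as in \cite{BH,HB}, and $\mu=mM/(m+M)$ if it is a free point of mass $M$. The potential energy is $V=U+V_g$, with $U=V_e+V_s$ and
$$V_e=\int_\Omega W(x,\nabla\zeta)\ ,\quad
V_s=-\frac G2\iint\frac{\rho(x)\rho(x')}{|\zeta(x)-\zeta(x')|}\,dx\,dx'\ ,\quad
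V_g=-k\int_\Omega\frac{\rho}{|\zeta|}\ .$$
We treat $k>0$ as a parameter independent of $\mu$ and of $G\ge0$, and we write $g(y)=-ky/|y|^3$.

\begin{hyp}\label{h.W}
$W(x,F)$ is smooth on $\bar\Omega\times\{\det F>0\}$, and $W(x,\Gamma F)=W(x,F)$ for all $\Gamma\in SO(3)$.
\end{hyp}

We say that $W$ is \emph{analytic} if every $F$ has a complex neighborhood, independent of $x$, to which $W$ extends as a smooth function holomorphic in $F$.

\begin{hyp}\label{h.D}
The viscous force is $-\D(\zeta)\dot\zeta$, where
$$\D(\zeta)[w,\phi]=\int_\Omega\mathbb D(x,\nabla\zeta^T\nabla\zeta)\,e_\zeta(w):e_\zeta(\phi)\ ,\qquad e_\zeta(w)=\nabla\zeta^T\nabla w+\nabla w^T\nabla\zeta\ ,$$
and $\mathbb D$ is a smooth family of symmetric positive definite operators on symmetric matrices.
\end{hyp}

These two assumptions are in force throughout. Since $e_\zeta(\dot\zeta)$ is the time derivative of the Cauchy--Green tensor, the viscous stress is frame indifferent. The form $\D(\zeta)$ annihilates the rigid fields. Korn's inequality in the domain $\zeta(\Omega)$ gives
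\begin{equation}\label{korn}
\D(\zeta)[w,w]\ge c\|w\|_1^2\qquad\text{if $w$ is $\langle\cdot,\cdot\rangle$-orthogonal to the rigid fields.}
\end{equation}
By continuity, $c$ is locally uniform with respect to $\zeta\in C^1$.

\begin{defi}
An embedding $\zeta$ is \emph{elliptic} if $V_e''(\zeta)[w,w]\ge c\|w\|_1^2-C\|w\|_0^2$ on $H^1$, for some $c,C>0$.
\end{defi}

This property is open in $C^1$ and invariant under rigid motions.

For $j=2,3$, let $Z^j\subset H^{-1}$ be the space of functionals $\phi\mapsto\int f\cdot\phi+S:\nabla\phi$ with $f\in H^{j-2}$ and $S\in H^{j-1}$, endowed with the quotient norm. Such a functional consists of a body force $f-\operatorname{div}S\in H^{j-2}$ and a surface traction. We set $Z^1=H^{-1}$.

\begin{lemma}\label{l.reg}
\begin{itemize}
\item[(i)] $V$ is of class $C^2$ on $\C^1$. The forms $V'(\zeta)$ and $V''(\zeta)$ are bounded on $H^1$, and as such they are locally Lipschitz functions of $\zeta\in\C^1$. The form $V_s''(\zeta)$ is bounded on $H^{1/2}$.
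\item[(ii)] $V_s'$ is an analytic map from the embeddings of class $W^{2,4}$ to $\rho H^1$.
\item[(iii)] $V':\C\to Z^3$ is smooth, and it is analytic if $W$ is.
\end{itemize}
Statements (i) and (iii) also hold for $U$, without the condition $0\notin\zeta(\bar\Omega)$.
\end{lemma}

\begin{lemma}\label{l.ell}
Let $\Lc w$ be the functional $\phi\mapsto\int\mathbb A\nabla w:\nabla\phi+\Lambda\rho\,w\cdot\phi$, where $\Lambda\in\mathbb C$ and $\mathbb A$ is a complex tensor field of class $H^2$. Suppose that the real part of the associated sesquilinear form is at least $c\|w\|_1^2$, with $c>0$. Then $\Lc:H^j\to Z^j$ is an isomorphism for $j=1,2,3$, and its inverse is bounded in terms of $c$, $|\Lambda|$ and $\|\mathbb A\|_{H^2}$.
\end{lemma}

The proofs are in Appendices \ref{a.grav} and \ref{a.cauchy}. By the Fredholm alternative, an injective compact perturbation of $\Lc$ is again an isomorphism. Note that $V_s''(\zeta)$ and $V_g''(\zeta)$ are compact from $H^3$ to $Z^3$, the former by Lemma \ref{l.reg}(ii).

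\subsection{The equations of motion}

The system we study is
\begin{equation}\label{eq}
\M\ddot\zeta+\D(\zeta)\dot\zeta+V'(\zeta)=0\qquad\text{in }H^{-1}\ .
\end{equation}
It contains both the balance of momentum in $\Omega$ and the vanishing of the total traction on $\partial\Omega$. The latter condition defines the phase space
$$\Pc=\{(\zeta,v)\in\C\times H^2:\ \D(\zeta)v+V'(\zeta)\in\rho L^2\}\ ,$$
on which we use the distance of $H^3\times H^2$. A \emph{solution} is a continuous curve $(\zeta,\dot\zeta)$ in $\Pc$ which satisfies \eqref{eq} and, locally in time, $\dot\zeta\in L^2_tH^3$ and $\ddot\zeta\in L^2_tH^1\cap H^1_tH^{-1}$. The energy $E$ and the angular momentum $L$ are defined by
$$E=\tfrac12\M[\dot\zeta,\dot\zeta]+V(\zeta)\ ,\qquad L\cdot e=\M[e\times\zeta,\dot\zeta]\quad(e\in\RR^3)\ .$$

\begin{defi}
A solution is \emph{confined} on a time interval if, on that interval, $\zeta(t)$ stays in a rotation invariant compact subset $\K$ of $\C^1$ and $\|\zeta\|_3+\|\dot\zeta\|_2\le K$.
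\end{defi}

In estimates for confined solutions, the constants depend only on the model and on $\K$, $K$ and $L$.

\begin{proposition}\label{p.cauchy}
Every datum in $\Pc$ gives rise to a unique maximal solution. If this solution is confined on its interval of existence $[0,T)$, then $T=\infty$. The angular momentum is constant and $\dot E=-\D(\zeta)[\dot\zeta,\dot\zeta]$.
\end{proposition}

The proof is in Appendix \ref{a.cauchy}. For local existence with Dirichlet conditions and without gravity, see \cite{LM}.

\section{Kinematics}\label{s.kin}

\subsection{The comoving frame}

The inertia matrices of a shape $\eta$ and of the whole system are the positive definite matrices given by
$$e\cdot I(\eta)e=\langle e\times\eta,e\times\eta\rangle\ ,\qquad e\cdot\II(\zeta)e=\M[e\times\zeta,e\times\zeta]=e\cdot I(\zeta-X)e+\mu|e\times X|^2\ .$$
We use Tisserand's mean axes. Given a solution, put $\omega_s=I(\zeta-X)^{-1}\int\rho\,(\zeta-X)\times\dot\zeta$, solve $\dot Q=\hat\omega_sQ$ with $Q(0)=1$, and set
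$$\xi=Q^T\zeta=Y+\eta\ ,\qquad Y=Q^TX\ ,\qquad\omega=Q^T\omega_s\ .$$
Then $\dot\zeta=Q(\dot\xi+\omega\times\xi)$, the function $\omega$ is of class $H^2$ in time, and $\int\rho\,\eta\times\dot\eta=0$. Differentiating the last identity, we see that
\begin{equation}\label{gauge}
\dot\eta\ \text{and}\ \ddot\eta\ \text{are orthogonal to the rigid fields at}\ \eta\ .
\end{equation}
In particular, by \eqref{korn}, a confined solution satisfies
\begin{equation}\label{diss}
\dot E\le-c\,d^2\ ,\qquad d:=\|\dot\eta\|_1\ .
\end{equation}
In this frame \eqref{eq} reads
\begin{equation}\label{eq.body}
\M(\ddot\xi+2\omega\times\dot\xi+\dot\omega\times\xi)+\D(\eta)\dot\eta+\Rc=0\ ,\qquad\Rc:=V'(\xi)+\M\hat\omega^2\xi\ .
\end{equation}
Testing with fields of zero mean gives the equation for the shape,
\begin{equation}\label{eq.shape}
\rho\ddot\eta+\D(\eta)\dot\eta+U'(\eta)=\rho\,(f-2\omega\times\dot\eta-\dot\omega\times\eta)\ .
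\end{equation}
Here $f=\tid-\hat\omega^2\eta$, and $\tid=g(\xi)-\overline{g(\xi)}$ is the tidal field.

A solution is a uniform rotation about the planet when $\dot\xi$ and $\Rc$ vanish. We measure the deviation from such a motion by
$$N=\|\dot\xi\|_1+\|\Rc\|_{-1}\ ,\qquad n=\left(\M[\dot\xi,\dot\xi]+\|\Rc\|_{-1}^2\right)^{1/2}\ .$$
Clearly $cn\le N\le C(n+d)$.

\subsection{Energy at fixed angular momentum}

For $L\in\RR^3$, introduce the amended potential (see e.g. \cite{SPM}) and the corresponding angular velocity:
$$\Veff_L(\zeta)=V(\zeta)+\tfrac12L\cdot\II(\zeta)^{-1}L\ ,\qquad\varpi=\varpi_L(\zeta)=\II(\zeta)^{-1}L\ .$$
Differentiating, one finds
\begin{equation}\label{grad}
\Veff_L'(\zeta)=V'(\zeta)+\M\hat\varpi^2\zeta\ .
\end{equation}
The function $\Veff_L$ is invariant under the rotations which fix $L$. We denote by $\Oc(\zeta)$ the orbit of $\zeta$ under these rotations.

\begin{lemma}\label{l.kin}
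A confined solution with angular momentum $L$ satisfies
$$|\omega-Q^T\varpi|\le C|\dot Y|\ ,\qquad c\|\dot\xi\|_0^2\le E-\Veff_L(\zeta)\le C\|\dot\xi\|_0^2\ ,\qquad\|\Veff_L'(\zeta)\|_{-1}\le Cn\ .$$
The constants do not depend on $L$.
\end{lemma}

\begin{proof}
By \eqref{gauge},
\begin{equation}\label{mom}
Q^TL=\II(\xi)\omega+\mu Y\times\dot Y\ ,
\end{equation}
so $\sigma:=\omega-Q^T\varpi$ is $O(|\dot Y|)$. Together with \eqref{grad}, this gives the first and the last inequality. The field $\varpi\times\zeta$ is the $\M$-orthogonal projection of $\dot\zeta$ on the fields $e\times\zeta$. Hence
$$2(E-\Veff_L)=\M[\dot\xi+\sigma\times\xi,\dot\xi+\sigma\times\xi]=\mu|\dot Y+\sigma\times Y|^2+\sigma\cdot I(\eta)\sigma+\langle\dot\eta,\dot\eta\rangle\ ,$$
which is comparable with $\|\dot\xi\|_0^2$.
\end{proof}

\section{Conservative dynamics}\label{s.cons}

\subsection{Synchronous orbits}

A \emph{synchronous configuration} is a critical point $\zeta_*\in\C$ of some $\Veff_L$. By \eqref{grad}, $e^{t\hat\varpi}\zeta_*$ is then a solution of \eqref{eq} which dissipates no energy. We call it a \emph{synchronous solution}. Its angular momentum $e^{t\hat\varpi}L$ is constant, so $\varpi$ is parallel to $L$. For $L\ne0$ its trajectory is $\Oc(\zeta_*)$.

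We call $\zeta_*$ \emph{nondegenerate} if it lies on a $C^1$ manifold of critical points of $\Veff_L$ whose tangent space at $\zeta_*$ is $\ker\Veff_L''(\zeta_*)$.

The next lemma is proved by the usual finite dimensional reduction \cite{simon,HJ}. What matters for us is that the inequality holds in a $C^1$ neighborhood.

\begin{lemma}\label{l.LS}
Let $\zeta_*$ be an elliptic critical point of $\Veff_L$ and let $E_*=\Veff_L(\zeta_*)$.
\begin{itemize}
\item[(i)] If $W$ is analytic or $\zeta_*$ is nondegenerate, there are $\theta\in(0,\frac12]$ and $C$ such that
\begin{equation}\label{LS}
|\Veff_L(\zeta)-E_*|^{1-\theta}\le C\|\Veff_L'(\zeta)\|_{-1}
\end{equation}
for all $\zeta\in\C$ in a $C^1$ neighborhood of $\Oc(\zeta_*)$. In the nondegenerate case one can take $\theta=\frac12$.
\item[(ii)] If $\zeta_*$ is not a local minimum of $\Veff_L$ in $\C$, there are $\zeta_j\to\zeta_*$ in $H^3$ such that $\Veff_L(\zeta_j)<E_*$ and $(\zeta_j,\varpi_L(\zeta_j)\times\zeta_j)\in\Pc$.
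\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lc=\Veff_L''(\zeta_*)$. By ellipticity and Lemma \ref{l.reg}, $\Lc+\Lambda\rho$ is coercive on $H^1$ for large $\Lambda$. By Lemma \ref{l.ell} and the remark after it, it is an isomorphism from $H^3$ to $Z^3$. So $\Lc$ has discrete spectrum with respect to $\langle\cdot,\cdot\rangle$, with eigenfunctions in $H^3$. Let $\Zc$ be the finite dimensional span of those with eigenvalue $\le0$. Then $\Lc$ is coercive on $\Zc^\perp$.

The map $(w,\lambda)\mapsto\Lc w-\rho\lambda$ from $(H^3\cap\Zc^\perp)\times\Zc$ to $Z^3$ is injective and has index zero. By the implicit function theorem, for small $z\in\Zc$ there are $\psi(z)\in\zeta_*+z+(H^3\cap\Zc^\perp)$ and $\lambda(z)\in\Zc$ with
$$\Veff_L'(\psi(z))=\rho\lambda(z)\ ,\qquad\psi(0)=\zeta_*\ .$$
The function $\nu(z)=\Veff_L(\psi(z))$ is smooth, and analytic if $W$ is. Moreover $\nabla\nu=\lambda$ and $\nu''(0)=\Lc|_{\Zc}$.

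Let $\zeta\in\C$ be $C^1$-close to $\zeta_*$, let $z$ be the projection of $\zeta-\zeta_*$ on $\Zc$, and put $w=\zeta-\psi(z)\in\Zc^\perp$. By Lemma \ref{l.reg}(i), along the segment from $\psi(z)$ to $\zeta$ the form $\Veff_L''$ is uniformly bounded on $H^1$ and uniformly coercive on $\Zc^\perp$. Since $\Veff_L'(\psi(z))[w]=0$, we obtain
\begin{equation}\label{red}
\|w\|_1+|\nabla\nu(z)|\le C\|\Veff_L'(\zeta)\|_{-1}\ ,\qquad0\le\Veff_L(\zeta)-\nu(z)\le C\|w\|_1^2\ .
\end{equation}
Hence \eqref{LS} holds near $\zeta_*$, and by invariance near $\Oc(\zeta_*)$, provided that $|\nu(z)-\nu(0)|^{1-\theta}\le C|\nabla\nu(z)|$ near $0$. For an analytic function of finitely many variables this is \L ojasiewicz's inequality \cite{loj}. In the nondegenerate case, the critical manifold projects to a $C^1$ manifold of critical points of $\nu$ tangent to $\ker\nu''(0)$. If $z'$ is a point of it nearest to $z$, then $|\nu(z)-\nu(0)|\le C|z-z'|^2\le C|\nabla\nu(z)|^2$. This proves (i).

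In case (ii), \eqref{red} gives $z_j\to0$ with $\nu(z_j)<E_*$. Take $\zeta_j=\psi(z_j)$. Then $V'(\zeta_j)\in\rho L^2$ by \eqref{grad}, and $\D(\zeta_j)$ annihilates $\varpi_L(\zeta_j)\times\zeta_j$.
\end{proof}

\subsection{The spherical satellite}

The next two assumptions are used only where they are explicitly invoked. The first says that the isolated body has a stable state of rest.

\begin{hyp}\label{h.rest}
There is an elliptic shape $\eta_0\in H^3$ such that $U'(\eta_0)=0$ and $U''(\eta_0)$ is positive definite on the $H^1$ fields orthogonal to the rigid fields. We add a constant to $W$ so that $U(\eta_0)=0$.
\end{hyp}

By ellipticity, $U''(\eta_0)$ is then coercive on these fields. Near the rigid placements of $\eta_0$ we use the coordinates
\begin{equation}\label{chart}
\zeta=X+\Gamma(\eta_0+u)\ ,\qquad\Gamma\in SO(3)\ ,\quad u\in H^3\ \text{orthogonal to the rigid fields at }\eta_0\ .
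\end{equation}
We call $\zeta$ \emph{$\epsilon$-deformed} if $\|u\|_3<\epsilon$. For small $\epsilon$ such configurations are elliptic and satisfy $U(\zeta)\ge c\|u\|_1^2$.

\begin{hyp}\label{h.sph}
$\Omega$ is a ball centered at the origin and $\rho$ is radial. For all $P\in SO(3)$ one has $W(Px,FP^T)=W(x,F)$ and $\eta_0\circ P=P\eta_0$.
\end{hyp}

In this case $\Veff_L$ is also invariant under $\zeta\mapsto\zeta\circ P$. The body at rest is a ball, whose radius we call $a$, and $I(\eta_0)$ is a scalar $I_0$. No symmetry of the viscosity is required.

\begin{remark}
Suppose that $W(x,\cdot)$ has a minimum at the identity, with Hessian positive on symmetric matrices. The Saint Venant--Kirchhoff material is an analytic example. Then Assumption \ref{h.rest} holds for $G=0$ by Korn's inequality, and for small $G$ by the implicit function theorem in the variable $u$ (compare \cite{BS03}). By uniqueness, $\eta_0$ inherits the symmetries of $\Omega$, $\rho$ and $W$.
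\end{remark}

\begin{proposition}\label{p.sphere}
Let Assumptions \ref{h.rest} and \ref{h.sph} hold and fix $R_1>a$. There are $\epsilon_1,\kappa_1>0$ such that the following is true for all $k>0$ and all $R>R_*:=\max\{R_1,k/\kappa_1\}$.
\begin{itemize}
\item[(1)] Up to the symmetries $\zeta\mapsto\Gamma\zeta\circ P$, there is exactly one $\epsilon_1$-deformed synchronous configuration with $|X|=R$. Let $\ell(R)>0$ be the modulus of its angular momentum.
\item[(2)] $\ell'(R)$ has the sign of a smooth function
$$\Delta(R)=\frac{\mu R^2-3I_0}{\mu R^2+I_0}+O(k/R)\ .$$
This function has at most one zero, and $\Delta'>0$ there.
\item[(3)] The configurations in (1) with angular momentum $L=\ell(R)e_3$ form a compact four dimensional manifold $\N_R$, near which $\Veff_L$ has no other critical point.
\item[(4)] If $\Delta(R)>0$, the points of $\N_R$ are nondegenerate, and $\Veff_L$ is strictly larger at all other points of a neighborhood. If $\Delta(R)\le0$, the points of $\N_R$ are not local minima.
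\end{itemize}
\end{proposition}

\begin{proof}
We rescale so that the limit $R\to\infty$ is regular. Put $s=1/R$, $\kappa=k/R$ and $L=R\sqrt{\kappa q}\,e_3$. After a rotation about $e_3$ we can write $X=(Ry,0,z)$ and $|X|=R\varrho$, where $y=(\varrho^2-s^2z^2)^{1/2}$. In the coordinates \eqref{chart}, with $\eta=\Gamma(\eta_0+u)$,
$$\Veff_L=U(\eta_0+u)+\kappa\left[-\int_\Omega\frac{\rho}{|(y,0,sz)+s\eta|}+\frac q2\,e_3\cdot\mathbb J^{-1}e_3\right]\ ,$$
where, with $D_s=\operatorname{diag}(1,s,s)$,
$$\mathbb J=D_s\II D_s=D_sI(\eta)D_s+\mu\begin{pmatrix}z^2&0&-yz\\0&\varrho^2&0\\-yz&0&y^2\end{pmatrix}\ .$$
This matrix is invertible also at $s=0$. So the square bracket is smooth for $s\in[0,1/R_1]$, $(\varrho,z)$ near $(1,0)$ and $u$ small. We take $q$ near $q_0(s):=\frac m\mu(\mu+I_0s^2)^2$.

By the implicit function theorem, for small $\kappa$ the equation $\partial_u\Veff_L=0$ has a unique solution in a fixed small ball of $H^3$. This solution is smooth in all the parameters, it is $O(\kappa)$, and the Hessian in $u$ is coercive. Substituting it into $\Veff_L$ gives a function $\kappa\Phi$, with $\Phi$ smooth up to $\kappa=0$. By uniqueness and the symmetry $\zeta\mapsto\zeta\circ P$, $\Phi$ does not depend on $\Gamma$. It is even in $z$, as one sees by rotating through $\pi$ about $e_1$ and using $\Veff_{-L}=\Veff_L$. By Newton's theorem on spherical bodies,
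$$\Phi=-\frac m\varrho+\frac{q\,(I_0+\mu z^2)}{2I_0(\mu\varrho^2+I_0s^2)}+O(\kappa)\ .$$
Thus $\Phi_{zz}>0$, so that $\Phi_z=0$ exactly when $z=0$. Also $\Phi_{\varrho q}<0$, so the equation $\Phi_\varrho=0$ at $(\varrho,z)=(1,0)$ has a unique solution $q=q_0(s)+O(\kappa)$. This yields the configuration in (1). At this point
$$\frac{\Phi_{\varrho\varrho}}m=\frac{\mu-3I_0s^2}{\mu+I_0s^2}+O(\kappa)\ ,$$
and we define $\Delta$ as the value of this smooth function of $(s,\kappa)$ at $\kappa=ks$. A zero of $\Delta$ must be near $s=(\mu/3I_0)^{1/2}$. There $k=O(\kappa_1)$, and hence $d\Delta/ds<0$. So there is at most one zero, and $\Delta'(R)>0$ at it.

For uniqueness, we check that any $\epsilon_1$-deformed synchronous configuration with $|X|=R$ lies in the range of parameters just considered. Testing \eqref{grad} with constants, and using Newton's theorem and $\bar u=0$, we get
$$\mu\hat\varpi^2X=m\,\overline{g(\zeta)}=m\,g(X)+O(\epsilon_1kR^{-4})\ .$$
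Hence $\varpi\ne0$, and we may assume that $\varpi$ and $L$ point along $e_3$. The third component gives $z=O(\epsilon_1/R)$, and then $\mu|\varpi|^2R^3=km(1+O(\epsilon_1))$. Since $|L|=|\varpi|(\mu R^2+I_0+O(\epsilon_1))$, we find $q=q_0(s)+O(\epsilon_1)$. Choosing first $\epsilon_1$ and then $\kappa_1$ small, we obtain (1).

Finally, let $w(|X|,|L|^2)$ be the function $\kappa\Phi|_{z=0}$ in the original variables. Then $\partial_1w(R,\ell(R)^2)=0$ and $\partial_1\partial_2w<0$, and $\partial_1^2w(R,\ell(R)^2)$ has the sign of $\Delta(R)$. Differentiating the first relation gives (2). For $R'$ near $R$, $\partial_1w(R',\ell(R)^2)$ has the sign of $\ell(R')-\ell(R)$. By (2) this is nonzero for $R'\ne R$. This gives (3), the manifold being parametrized by $\Gamma$ and the azimuth of $X$. If $\Delta(R)>0$, the Hessian of $\Veff_L$ is positive definite transversally to $\N_R$. If $\Delta(R)\le0$, then $\ell(R')>\ell(R)$ for $R'<R$, so $w(\cdot,\ell(R)^2)$ takes smaller values immediately to the left of $R$. This proves (4).
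\end{proof}

\section{Dissipative dynamics}\label{s.diss}

\subsection{Statement of the results}

Let $\N$ be a compact set of critical points of $\Veff_L$, invariant under the rotations which fix $L$. The corresponding states form the set $\hat\N=\{(\zeta,\varpi_L(\zeta)\times\zeta):\zeta\in\N\}\subset\Pc$.

\begin{defi}
The set $\N$ is \emph{stable} if, for every $\epsilon>0$, the solutions starting close enough to $\hat\N$ are global and stay within distance $\epsilon$ of $\hat\N$. It is \emph{stable at fixed angular momentum} if this holds for the data with angular momentum $L$.

A global solution \emph{synchronizes} if $(\xi,\dot\xi,\omega)$ converges in $H^3\times H^2\times\RR^3$ to a limit $(\xi_\infty,0,\omega_\infty)$ such that $e^{t\hat\omega_\infty}\xi_\infty$ is a synchronous solution. It \emph{synchronizes exponentially} if moreover there is a synchronous solution $\zeta_s$ with
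$$\|\zeta(t)-\zeta_s(t)\|_3+\|\dot\zeta(t)-\dot\zeta_s(t)\|_2\le Ce^{-ct}\ ,\qquad c>0\ .$$
\end{defi}

If a solution synchronizes, then $Q^TL$ converges by \eqref{mom}. Hence $\zeta(t)$ tends to a single orbit $\Oc(\zeta_*)$.

\begin{teo}\label{th.sphere}
In the setting of Proposition \ref{p.sphere}, let $R>R_*$. If $\Delta(R)>0$, then $\N_R$ is stable and every solution starting near $\hat\N_R$ synchronizes exponentially. If $\Delta(R)\le0$, then $\N_R$ is not stable, even at fixed angular momentum.
\end{teo}

\begin{remark}
In \cite{BH} the internal energy is $U/\varepsilon$ with $\varepsilon$ small. A rescaling of time turns this into our problem with $k$ replaced by $\varepsilon k$. The viscosity changes as well, but $R_*$ and $\Delta$ do not depend on it. The radius in \cite{BH} is a nondegenerate minimum of $-km/R+|L|^2/(2mR^2+2I_0)$, which for a critical point means $mR^2>3I_0$.
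\end{remark}

The next theorem requires neither symmetry nor smallness.

\begin{teo}\label{th.crit}
Let $\N$ be as above. Suppose that its points are elliptic and that $\Veff_L=E_*$ on $\N$.
\begin{itemize}
\item[(a)] If $\Veff_L>E_*$ at all other points of a neighborhood of $\N$, then $\N$ is stable. If in addition $W$ is analytic, all nearby solutions synchronize.
\item[(b)] If some point of $\N$ is not a local minimum, and no critical point near $\N$ has a value below $E_*$, then $\N$ is not stable at fixed angular momentum.
\item[(c)] Let $\N=\Oc(\zeta_*)$, and let $W$ be analytic or $\zeta_*$ nondegenerate. Then $\N$ is stable at fixed angular momentum if and only if $\zeta_*$ is a local minimum of $\Veff_L$. In that case the nearby solutions with angular momentum $L$ synchronize, exponentially if $\zeta_*$ is nondegenerate.
\end{itemize}
\end{teo}

We now turn to data far from synchronous orbits. Write $r(t)=\min_{\bar\Omega}|\zeta(t)|$ for the distance between the planet and the body.

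\begin{teo}\label{th.global}
Let Assumption \ref{h.rest} hold and let $W$ be analytic. There is $\delta>0$, independent of $k$, with the following property. Let $r_0>0$ satisfy $k(r_0^{-1}+r_0^{-3})\le\delta$, and take a datum in $\Pc$ such that $\zeta(0)$ is $\delta$-deformed, $\|\dot\zeta(0)\|_2\le\delta$ and $r(0)>r_0$. Then one of the following occurs:
\begin{itemize}
\item[(i)] the solution exists up to a finite time at which $r(t)=r_0$;
\item[(ii)] the solution is global and $|X(t)|\to\infty$;
\item[(iii)] the solution is global and synchronizes.
\end{itemize}
Let $D$ be twice the diameter of $\eta_0(\Omega)$. Case (iii) occurs whenever
\begin{equation}\label{capture}
E(0)<0\ ,\qquad|L|^2\ge2km^2(r_0+D)^2/r_0\ .
\end{equation}

Suppose that Assumption \ref{h.sph} also holds, fix $R_1>\max\{a,(3I_0/\mu)^{1/2}\}$, let $\delta$ depend on $R_1$, and take $r_0\ge R_1$. Then the same conclusions hold without analyticity, with exponential synchronization in (iii).
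\end{teo}

\begin{remark}
Fix the planet, the satellite, an admissible $r_0$ and an eccentricity $e<1$. Put the undeformed body, with any attitude, at a point of a Keplerian ellipse of eccentricity $e$ and semimajor axis $A$. Give it the Keplerian velocity and any rigid spin whose energy is at most $km/4A$. This datum belongs to $\Pc$. For large $A$ it satisfies the hypotheses of the theorem and \eqref{capture}, because $E(0)\le-km/4A+O(A^{-3})$ and $|L|^2\sim\mu kmA(1-e^2)$.
\end{remark}

The convergence statements above all follow from the next one. For analytic $W$ it removes the nondegeneracy hypothesis of \cite{HB} at arbitrary strain.

\begin{teo}\label{th.conv}
Consider a global solution such that $\|\eta\|_3+\|\dot\zeta\|_2$ is bounded, $\inf r(t)>0$, and all $C^1$ limit points of $\eta(t)$ as $t\to\infty$ are elliptic shapes. Then either $|X(t)|\to\infty$, or $\zeta(t)$ has a $C^1$ limit point $\zeta_*$ which is an elliptic critical point of $\Veff_L$. In the second case, if \eqref{LS} holds at $\zeta_*$, and in particular if $W$ is analytic, the solution synchronizes. It does so exponentially if $\theta=\frac12$.
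\end{teo}

\subsection{The dissipation inequality}

The following estimate is the core of the paper. It is not restricted to a neighborhood of a synchronous orbit.

\begin{proposition}\label{p.obs}
Let a solution be confined on $J=[t_0,t_1]$, with $t_1-t_0\le1$. Then
\begin{equation}\label{obs0}
\sup_Jn^2+\int_JN^2\le C\left(n(t_0)^2+E(t_0)-E(t_1)\right)\ .
\end{equation}
If $t_1-t_0=1$, then
\begin{equation}\label{obs}
\sup_Jn^2+\int_JN^2\le C\left(E(t_0)-E(t_1)\right)\ .
\end{equation}
\end{proposition}

\begin{proof}
Functionals are estimated in $H^{-1}$. Note that $N$ and $|\omega|$ are bounded. Let $\Pi$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection onto the complement of the rigid fields at $\eta$. Its time derivative is $O(d)$, as an operator on $L^2$ and on $H^1$. We split $\Rc$ into the functional $h=\Rc\circ\Pi$ and two vectors $\alpha$, $\beta$, defined by
$$e\cdot I(\eta)\alpha=-\Rc[e\times\eta]\ ,\qquad\mu\,e\cdot(\beta+\alpha\times Y)=-\Rc[e]\qquad(e\in\RR^3)\ .$$
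Then
\begin{equation}\label{split}
N\le C\left(d+|\dot Y|+\|h\|_{-1}+|\alpha|+|\beta|\right)\ .
\end{equation}
Test \eqref{eq.body} with $e\times\eta$, with $e$ and with $\Pi\phi$. By \eqref{gauge} we get
\begin{equation}\label{chain}
\dot\omega=\alpha+O(d)\ ,\qquad\ddot Y=\beta+O(d+|\dot Y|)\ ,\qquad\rho\ddot\eta=-h+O(d)\ .
\end{equation}
Next we differentiate $\Rc$. Since $U''$ annihilates constants, Lemma \ref{l.reg}(i) gives
$$\dot\Rc=-\rho\nabla g(\xi)\dot Y+\M(S\xi+\hat\omega^2\dot Y)+O(d)\ ,\qquad S:=\hat\alpha\hat\omega+\hat\omega\hat\alpha\ .$$
Therefore
\begin{equation}\label{chain2}
\dot h=h_1+O(d)\ ,\qquad h_1:=\rho\,\Pi\big(S\eta-\nabla g(\xi)\dot Y\big)\ .
\end{equation}
These formulas show that $\dot\omega$, $\M\ddot\xi$ and $\dot\Rc$ are $O(N)$. Hence so are $\dot\alpha$, $\dot\beta$, $\dot h$ and $\dot h_1$. Moreover
\begin{equation}\label{ndot}
\left|\tfrac d{dt}n^2\right|\le CN^2\le C(n^2+d^2)\ ,
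\end{equation}
and \eqref{obs0} follows from Gronwall's lemma and \eqref{diss}.

We claim that
\begin{equation}\label{inj}
|\dot Y|+|\omega||\alpha|\le C\|h_1\|_{-1}\ .
\end{equation}
This is where the idea of \cite{HB} enters. Let $b\in\RR^3$, let $B$ be a symmetric matrix, and suppose that $B\eta-\nabla g(\xi)b$ is a rigid field. Then
$$\nabla g(y)b=(B-\hat e)y+b'$$
on the open set $\xi(\Omega)$, for some $e,b'\in\RR^3$. By analyticity this holds for all $y\ne0$. The left side tends to zero at infinity, so both sides vanish identically. Since $\nabla g(y)$ is invertible, $b=0$. Since $B=\hat e$ is both symmetric and skew, $B=0$. Thus the linear map $(b,B)\mapsto\rho\,\Pi(B\eta-\nabla g(\xi)b)$ is injective. It depends continuously on $\xi$ in the compact set $\K$, so it is uniformly bounded below. Finally, $S$ is symmetric and $|S|^2=2|\alpha|^2|\omega|^2+6(\alpha\cdot\omega)^2$. This proves \eqref{inj}.

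Now let $|J|=1$. Call a function $p$ on $J$, with values in a Hilbert space, \emph{controlled} if for every $\tau>0$
$$\|p\|_{L^2(J)}\le\tau\|N\|_{L^2(J)}+C_\tau\|d\|_{L^2(J)}\ ,$$
with $C_\tau$ depending only on $\tau$, the model, $\K$, $K$ and $L$. We use the following rule:
\begin{center}
\emph{if $\dot p=p_1+p_2$, where $p$ and $p_2$ are controlled and $\dot p_1=O(N)$,\\ then $p_1$ is controlled.}
\end{center}
To prove it, cut $J$ into intervals of equal length $l$. On each of them, average the equation against a bump function of integral one and integrate $\dot p$ by parts. Comparing $p_1$ with its average and summing over the intervals gives
$$\|p_1\|_{L^2(J)}\le l\,\|\dot p_1\|_{L^2(J)}+Cl^{-1}\|p\|_{L^2(J)}+C\|p_2\|_{L^2(J)}\ .$$
It suffices to take $l$ small, and then to apply the definition to $p$ and $p_2$ with a much smaller $\tau$.

The function $\rho\dot\eta$ is obviously controlled. By the rule and \eqref{chain}, $h$ is controlled. By the rule and \eqref{chain2}, so is $h_1$. By \eqref{inj}, so are $\dot Y$ and $|\omega||\alpha|$. The rule applied to $p=\dot Y$ shows that $\beta$ is controlled. It remains to treat $\alpha$. If $L\ne0$, then \eqref{mom} and the boundedness of $\alpha$ give $|L||\alpha|\le C(|\omega||\alpha|+|\dot Y|)$. If $L=0$, then \eqref{mom} gives $|\omega|\le C|\dot Y|$, and we apply the rule to $p=\omega$. In both cases $\alpha$ is controlled.

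By \eqref{split}, $N$ itself is controlled. Taking $\tau=\frac12$ and using \eqref{diss}, we obtain the bound on $\int_JN^2$ in \eqref{obs}. The bound on $\sup n^2$ follows from \eqref{ndot}.
\end{proof}

\begin{coro}\label{c.length}
Let a solution with angular momentum $L$ be confined on $[t_0,t_1]$. Suppose that on this interval $E\ge E_*$ and $\zeta(t)$ satisfies \eqref{LS}. Then
\begin{equation}\label{length}
\sup_{[t_0,t_1]}\Big[n+\dist_{H^1}\big(\zeta(t),\Oc(\zeta(t_0))\big)\Big]+\int_{t_0}^{t_1}N\le C\left(n(t_0)+(E(t_0)-E_*)^\theta\right)\ ,
\end{equation}
with $C$ independent of $t_0$ and $t_1$. If $t_1=\infty$ and $\theta=\frac12$, then $n(t)$ and $\int_t^\infty N$ decay exponentially.
\end{coro}

\begin{proof}
By \eqref{LS} and Lemma \ref{l.kin}, $(E-E_*)^{1-\theta}\le Cn$. Put $E_j=E(t_0+j)-E_*$. As long as $t_0+j+1\le t_1$, \eqref{obs} gives
\begin{equation}\label{rec}
E_j^{1-\theta}\le C(E_j-E_{j+1})^{1/2}\ .
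\end{equation}
If $E_j>0$, then by concavity and \eqref{obs},
$$E_j^\theta-E_{j+1}^\theta\ge\theta E_j^{\theta-1}(E_j-E_{j+1})\ge c(E_j-E_{j+1})^{1/2}\ge c\int_{t_0+j}^{t_0+j+1}N\ .$$
If $E_j=0$, the last integral vanishes. We sum over $j$, bound $n$ on each unit interval by \eqref{obs}, and use \eqref{obs0} on the remaining short interval. This gives the estimates of $\sup n$ and $\int N$.

Since $\|\dot\xi\|_1+|\dot\omega|\le CN$, the right side of \eqref{length} also bounds the increments of $\xi$ and $\omega$. By \eqref{mom} it bounds the increment of $Q^TL$. Hence it bounds the distance of $Q(t)Q(t_0)^T$ from the rotations which fix $L$, and \eqref{length} follows. If $\theta=\frac12$, then \eqref{rec} shows that $E_j$ decays geometrically, and \eqref{obs} gives the last statement.
\end{proof}

\subsection{Estimates in the phase space norm}

Let $\Sc$ be a compact subset of $H^3$ consisting of elliptic shapes $\eta_*$ such that $U'(\eta_*)=\rho f_*$ with $f_*\in H^1$. By Lemma \ref{l.reg}(iii), $f_*\in H^1$ depends continuously on $\eta_*\in\Sc$. Given a solution, we introduce a strong and a weak measure of its distance from $\eta_*$:
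\begin{align*}
\str(t,\eta_*)&=\|\eta-\eta_*\|_3+\|\dot\eta\|_2\ ,\\
\wk(t,\eta_*)&=\|\eta-\eta_*\|_0+\|\dot\eta\|_0+\|f-f_*\|_1+\|\dot\tid\|_0\ .
\end{align*}

\begin{proposition}\label{p.high}
For every $K$ there are $\delta_0,c,C>0$, independent of $k$ and of $\eta_*\in\Sc$, with the following property. If on $[t_0,t]$
\begin{equation}\label{bound}
\|\eta\|_3+\|\dot\eta\|_2+|\omega|\le K
\end{equation}
and $\wk(\cdot,\eta_*)\le\delta_0$, then
\begin{equation}\label{high}
\str(t,\eta_*)\le Ce^{-c(t-t_0)}\str(t_0,\eta_*)+C\sup_{t_0\le t'\le t}e^{-c(t-t')}\wk(t',\eta_*)\ .
\end{equation}
\end{proposition}

\begin{proof}
Put $u=\eta-\eta_*$ and $b=\ddot\eta$. By interpolation, $\|u\|_{W^{2,4}}$ is small with $\delta_0$. Testing \eqref{eq.shape} with $e\times\eta$ gives $I(\eta)\dot\omega=\int\rho\,\eta\times(f-2\omega\times\dot\eta)$. The rotation invariance of $U$ gives $\int\rho\,\eta_*\times f_*=0$. Hence $|\dot\omega|\le C\wk$, and also $\|\dot f\|_0\le C\wk$.

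We first estimate the shape in terms of the acceleration. Let $\B=\D(\eta_*)+\rho$ and $\A=V_e''(\eta_*)+\Lambda\rho$, with $\Lambda$ so large that $\A$ is coercive. Then \eqref{eq.shape} becomes $\B\dot u+\A u=F$, where
\begin{align*}
F={}&\rho\,(f-f_*-b-2\omega\times\dot\eta-\dot\omega\times\eta+\dot u+\Lambda u)-[V_s'(\eta)-V_s'(\eta_*)]\\
&-[\D(\eta)-\D(\eta_*)]\dot u-\int_0^1[V_e''(\eta_*+su)-V_e''(\eta_*)]u\,ds\ .
\end{align*}
By Lemma \ref{l.reg}(ii), the term with $V_s'$ is $O(\|u\|_{W^{2,4}})$ in $Z^3$. The operators on the second line have coefficients $\mathbb A$ which are bounded in $H^2$ and small in $W^{1,4}$. We use
$$\|\mathbb A\nabla w\|_{H^2}\le C\|\mathbb A\|_{W^{1,4}}\|w\|_3+C\|\mathbb A\|_{H^2}\|w\|_{W^{2,4}}\ ,\qquad\|w\|_{W^{2,4}}\le\tau\|w\|_3+C_\tau\|w\|_0\ .$$
It follows that, for any $\tau>0$ and $\delta_0$ small enough,
$$\|F\|_{Z^3}\le\tau(\|u\|_3+\|\dot u\|_3)+C\|b\|_1+C_\tau\wk\ .$$

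The forms $\A$ and $\B$ are real, symmetric and coercive. So Lemma \ref{l.ell} applies to $\lambda\B+\A$ whenever $\operatorname{Re}\lambda\ge0$. Hence the bounded operator $T=\B^{-1}\A$ on $H^3$ has its spectrum in $\{\operatorname{Re}\lambda>0\}$, and $e^{-sT}$ decays exponentially. The decay is uniform on $\Sc$, because $T$ depends continuously on $\eta_*$. Thus $|u|_*^2=\int_0^\infty\|e^{-sT}u\|_3^2\,ds$ defines an equivalent Hilbert norm. From $\dot u=-Tu+\B^{-1}F$ we get
$$\tfrac d{dt}|u|_*^2\le-\|u\|_3^2+C\|u\|_3\|F\|_{Z^3}\ ,\qquad\|\dot u\|_3\le C(\|u\|_3+\|F\|_{Z^3})\ .$$
Fixing $\tau$ small, we obtain
\begin{equation}\label{h1}
\tfrac d{dt}|u|_*^2+c\left(\|u\|_3^2+\|\dot\eta\|_3^2\right)\le C\|b\|_1^2+C\wk^2\ .
\end{equation}

We now estimate the acceleration. Differentiate \eqref{eq.shape} in time and test with $b$. The term $\langle\omega\times b,b\rangle$ vanishes, and so does $\langle\ddot\omega\times\eta,b\rangle$, by \eqref{gauge}. What is left is
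$$\tfrac12\tfrac d{dt}\langle b,b\rangle+\D(\eta)[b,b]=-U''(\eta)[\dot\eta,b]-(\D'(\eta)\dot\eta)[\dot\eta,b]+\langle\dot f-3\dot\omega\times\dot\eta,b\rangle\ .$$
The right side is at most $C(\|\dot\eta\|_1+\|\nabla\dot\eta\|_{L^4}^2+\wk)\|b\|_1$, and $\|\nabla\dot\eta\|_{L^4}^2\le CK\|\dot\eta\|_2$. By \eqref{korn}, \eqref{gauge} and interpolation, for any $\tau'>0$,
\begin{equation}\label{h2}
\tfrac d{dt}\langle b,b\rangle+c\|b\|_1^2\le\tau'\|\dot\eta\|_3^2+C_{\tau'}\wk^2\ .
\end{equation}

Let $H=|u|_*^2+A\langle b,b\rangle$. Choosing $A$ large and then $\tau'$ small, we get $\dot H+cH\le C\wk^2$ from \eqref{h1} and \eqref{h2}. Equation \eqref{eq.shape} gives $\|b\|_0\le C(\str+\wk)$. Combined with Lemma \ref{l.ell} for $\D(\eta)+\rho$ and $j=2$, it also gives $\|\dot\eta\|_2\le C(\|u\|_3+\|b\|_0+\wk)$. So $H+\wk^2$ is comparable with $\str^2+\wk^2$, and \eqref{high} follows by integration, with a smaller $c$.
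\end{proof}

The point of $\Sc$ nearest to the solution may drift over long times. The next statement allows for this.

\begin{coro}\label{c.trap}
Given $K$ and $\epsilon>0$, there is $\delta>0$, independent of $k$ and $T$, with the following property. Suppose that \eqref{bound} holds on $[0,T]$, that $\min_{\Sc}\str(0,\cdot)\le\delta$, and that for each $t\in[0,T]$ there is $\eta^t\in\Sc$ with $\wk(t,\eta^t)\le\delta$. Then $\str(t,\eta^t)\le\epsilon$ on $[0,T]$.
\end{coro}

\begin{proof}
By \eqref{bound}, $\str$ is bounded. Fix $T_0$ so that the first term in \eqref{high} is at most $\epsilon/2$ when $t-t_0=T_0$. If $|t-t'|\le T_0$, then $\|\eta^t-\eta^{t'}\|_0\le(2+T_0)\delta$. On the compact set $\Sc$ the $L^2$ and $H^3$ distances are uniformly equivalent. Hence $\wk(t',\eta^t)\to0$ as $\delta\to0$, uniformly in such $t$ and $t'$. For the same reason, $\str(0,\eta^t)\to0$ uniformly in $t\le T_0$. Now apply \eqref{high} with $\eta_*=\eta^t$ and $t_0=\max\{0,t-T_0\}$.
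\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{th.conv}]
Suppose that $X(t_j)$ is bounded for a sequence $t_j\to\infty$. Since $\dot X$ is bounded, the solution is confined on the intervals $[t_j,t_j+1]$, with $\K$ and $K$ independent of $j$. So $E$ decreases to a finite limit $E_*$, and $n(t_j)\to0$ by \eqref{obs}. Along a subsequence, $\zeta(t_j)$ converges in $C^1$ and weakly in $H^3$ to an elliptic $\zeta_*\in\C$. By Lemmas \ref{l.kin} and \ref{l.reg}(i), $\Veff_L'(\zeta_*)=0$ and $\Veff_L(\zeta_*)=E_*$.

Assume that \eqref{LS} holds in a small closed $C^1$ neighborhood of $\Oc(\zeta_*)$. Apply Corollary \ref{c.length} from $t_j$ up to the first exit from this neighborhood. The right side of \eqref{length} tends to zero as $j\to\infty$. On bounded subsets of $H^3$, closeness in $H^1$ implies closeness in $C^1$. So for large $j$ there is no exit. It follows that $\int^\infty N<\infty$, and $n\to0$ by \eqref{obs}.

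Therefore $\omega\to\omega_\infty$, and $\xi\to\xi_\infty\in\C$ in $H^1$ and in $C^1$. In the limit $V'(\xi_\infty)+\M\hat\omega_\infty^2\xi_\infty=0$, so $e^{t\hat\omega_\infty}\xi_\infty$ is a synchronous solution. We can take $\Sc=\{\eta_\infty\}$, where $\eta_\infty=\xi_\infty-\bar\xi_\infty$, and we have
$$\wk(t,\eta_\infty)\le C\Big(n(t)+\int_t^\infty N\Big)\to0\ .$$
Proposition \ref{p.high} gives $\str(t,\eta_\infty)\to0$, so the solution synchronizes.

If $\theta=\frac12$, all these limits are approached exponentially fast. Then $Q(t)e^{-t\hat\omega_\infty}$ has an exponentially small derivative, and it converges exponentially to a rotation $Q_\infty$. We take $\zeta_s=Q_\infty e^{t\hat\omega_\infty}\xi_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.crit}]
Fix a small $\epsilon>0$. Consider a solution starting within $\delta$ of $\hat\N$, on an interval $[0,T]$ on which it stays within $\epsilon$ of $\hat\N$. It is confined there. Below, $o(1)$ refers to $\delta\to0$, uniformly in $T$.

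We first show that stability follows from the estimate
\begin{equation}\label{weak}
\dist_{H^1}(\zeta(t),\N)+\|\dot\xi(t)\|_0=o(1)\qquad\text{on }[0,T]\ .
\end{equation}
Let $\Sc=\{\Gamma(\zeta_*-\bar\zeta_*):\Gamma\in SO(3),\ \zeta_*\in\N\}$. Let $\zeta^t\in\N$ be nearest to $\zeta(t)$ in $H^1$, and put $\xi^t=Q^T\zeta^t$, $\eta^t=\xi^t-\overline{\xi^t}$ and $\omega^t=Q^T\varpi_L(\zeta^t)$. The force associated with $\eta^t$ is
$$f_*=g(\xi^t)-\overline{g(\xi^t)}-(\hat\omega^t)^2\eta^t\ .$$
The angular momentum of the solution is $L+o(1)$, so \eqref{weak} and Lemma \ref{l.kin} give $\omega-\omega^t=o(1)$. Hence $\wk(t,\eta^t)=o(1)$, and Corollary \ref{c.trap} gives $\str(t,\eta^t)=o(1)$. Thus, for small $\delta$, the solution stays within $\epsilon/2$ of $\hat\N$ on $[0,T]$. By continuity and Proposition \ref{p.cauchy}, it is global and never leaves the $\epsilon$-neighborhood.

(a) Let $L'$ be the angular momentum of the solution. On $[0,T]$,
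$$E_*\le\Veff_L(\zeta)=\Veff_{L'}(\zeta)+o(1)\le E(t)+o(1)\le E_*+o(1)\ .$$
By Lemma \ref{l.kin}, $\|\dot\xi\|_0=o(1)$. The closed $\epsilon$-neighborhood of $\N$ in $H^3$ is compact in $C^1$. On it $\Veff_L$ is continuous for the $C^1$ topology and attains its minimum only on $\N$. This gives \eqref{weak}. The last assertion follows from Theorem \ref{th.conv}.

(b) Take the data given by Lemma \ref{l.LS}(ii). They approach $\hat\N$, and have angular momentum $L$ and energy less than $E_*$. If one of these solutions stayed forever within $\epsilon$ of $\hat\N$, Theorem \ref{th.conv} would give a critical point of $\Veff_L$ with value less than $E_*$. Being a weak $H^3$ limit of the solution, this point would lie within $\epsilon$ of $\N$, against the hypothesis.

(c) Inequality \eqref{LS} holds by Lemma \ref{l.LS}(i). It implies that all critical points near $\N$ have value $E_*$. So if $\zeta_*$ is not a local minimum, (b) applies. If it is a local minimum and the solution has angular momentum $L$, then $E\ge\Veff_L(\zeta)\ge E_*$ on $[0,T]$. Corollary \ref{c.length} with $t_0=0$ gives \eqref{weak}, and hence stability. The limit points of the solution lie in the region where \eqref{LS} holds, so Theorem \ref{th.conv} gives synchronization, which is exponential if $\theta=\frac12$.
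\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sphere}]
If $\Delta(R)\le0$, combine Proposition \ref{p.sphere}(3),(4) with Theorem \ref{th.crit}(b). If $\Delta(R)>0$, stability follows from Theorem \ref{th.crit}(a). By Theorem \ref{th.conv}, a nearby solution accumulates at an $\epsilon_1$-deformed synchronous configuration, whose radius $R'$ is close to $R$. Then $\Delta(R')>0$, so this configuration is nondegenerate by Proposition \ref{p.sphere}. Lemma \ref{l.LS} and Theorem \ref{th.conv} give exponential synchronization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.global}]
Take $\Sc=\{\Gamma\eta_0:\Gamma\in SO(3)\}$, for which $f_*=0$, and fix a small $\epsilon>0$. Consider an interval $[0,T]$ on which $r(t)\ge r_0$ and $\min_\Sc\str(t,\cdot)\le\epsilon$. The constants below do not depend on $k$, $r_0$ or $T$. We have $E(0)\le C\delta^2$ and $V_g\ge-km/r_0\ge-m\delta$. Therefore
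$$\mu|\dot X|^2+\omega\cdot I(\eta)\omega+\langle\dot\eta,\dot\eta\rangle+2U(\eta)\le C\delta\ .$$
By the coercivity of $U$, there is $\eta^t\in\Sc$ with $\|\eta-\eta^t\|_1\le C\sqrt\delta$. We also have $|\nabla g(y)|\le Ck|y|^{-3}$ and $\dot\xi=Q^T\dot\zeta-\omega\times\xi$, so
$$\|\tid\|_1\le Ck(r_0^{-2}+r_0^{-3})\le C\delta\ ,\qquad\|\dot\tid\|_0\le Ck\left(r_0^{-3}\|\dot\zeta\|_0+r_0^{-2}|\omega|\right)\le C\delta\ .$$
Thus $\wk(t,\eta^t)\le C\sqrt\delta$, while $\min_\Sc\str(0,\cdot)\le C\delta$. For small $\delta$, Corollary \ref{c.trap} gives $\str(t,\eta^t)\le\epsilon/2$ on $[0,T]$.

By continuity, this bound persists as long as the solution exists and $r(t)\ge r_0$. Suppose that (i) does not occur. Since $\dot X$ is bounded, the solution is confined on bounded time intervals, so it is global by Proposition \ref{p.cauchy}. It satisfies the hypotheses of Theorem \ref{th.conv}, which gives (ii) or (iii).

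Now assume \eqref{capture}. At a first time with $r(t)=r_0$ we would have $|\zeta|\le r_0+D$ on $\Omega$, and so $\II(\zeta)\le m(r_0+D)^2$. Since $U\ge0$, this would give
$$E\ge\Veff_L(\zeta)\ge-\frac{km}{r_0}+\frac{|L|^2}{2m(r_0+D)^2}\ge0\ ,$$
which is impossible. Case (ii) is also impossible, because $-km/r(t)\le E(0)<0$.

In the spherical case, suppose that neither (i) nor (ii) occurs. The critical point given by Theorem \ref{th.conv} is $\epsilon_1$-deformed if $\epsilon$ is small. Its center of mass is interior to the body, so its radius satisfies $R>r_0\ge R_1$ and $k/R<\delta$. For small $\delta$ we have $R>R_*$ and $\Delta(R)>0$. By Proposition \ref{p.sphere} the point is nondegenerate. So \eqref{LS} holds with $\theta=\frac12$, and the solution synchronizes exponentially.
\end{proof}

\appendix

\section{Regularity of the potential energy}\label{a.grav}

\begin{proof}[Proof of Lemma \ref{l.reg}]
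For $V_e$ and $V_g$ the statements follow by differentiating under the integral sign. Indeed $H^2(\Omega)$ is a Banach algebra, on which smooth and holomorphic functions act smoothly and holomorphically, respectively. It remains to treat $V_s$.

An embedding satisfies $|\zeta(x)-\zeta(x')|\ge c|x-x'|$, with $c$ locally uniform in $C^1$. So the $j$-th derivative of $V_s$ in the directions $\phi_1,\dots,\phi_j$ is bounded by
$$C\iint|x-x'|^{-1-j}\prod_{i=1}^j|\phi_i(x)-\phi_i(x')|\,dx\,dx'\ .$$
For $j=1$ this is at most $C\|\phi_1\|_0$. The squared $H^{1/2}$ seminorm is $\iint|\phi(x)-\phi(x')|^2|x-x'|^{-4}$. Hence for $j=2,3$ we can estimate two factors in $H^{1/2}$ and the remaining one, if any, in $C^1$. This proves (i).

For (ii), fix an embedding $\zeta_0\in W^{2,4}$. Composition with $\zeta_0$ and with its inverse preserves $W^{2,4}$ and $H^1$. Using a bounded extension operator for the $C^1$ domain $\zeta_0(\Omega)$, write a nearby embedding as $\zeta=\Psi\circ\zeta_0$. Here $\Psi-\mathrm{id}\in W^{2,4}(\RR^3)$ is small, is supported in a fixed ball, and depends linearly on $\zeta-\zeta_0$. In particular $\Psi$ is a $C^1$ diffeomorphism of $\RR^3$.

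Let $\chi$ and $\chi_0$ be the Newtonian potentials of the body in the positions $\zeta$ and $\zeta_0$. The densities are bounded and compactly supported, so $\nabla\chi_0\in H^1(\RR^3)$ and $w:=\nabla(\chi\circ\Psi)\in L^2(\RR^3)$. Changing variables in Poisson's equation gives
$$\operatorname{div}(Aw)=\operatorname{div}\nabla\chi_0\ ,\qquad A=(\det\nabla\Psi)\,\nabla\Psi^{-1}\nabla\Psi^{-T}\ .$$
Equivalently, $w=\nabla\chi_0-\mathbb P((A-1)w)$, where $\mathbb P$ is the orthogonal projection of $L^2(\RR^3)$ onto gradients. This projection is also bounded on $H^1(\RR^3)$. The matrix $A-1$ is small in $W^{1,4}$ and depends analytically on $\zeta$, and $W^{1,4}$ acts by multiplication on $L^2$ and on $H^1$. So the Neumann series for $w$ converges in both spaces, and $w\in H^1$ is an analytic function of $\zeta$. Since $V_s'(\zeta)=\rho\,(\nabla\Psi^{-T}w)\circ\zeta_0$, this proves (ii) and completes the proof of (iii).
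\end{proof}

\section{The Cauchy problem}\label{a.cauchy}

\begin{proof}[Proof of Lemma \ref{l.ell}]
For $j=1$ this is the Lax--Milgram lemma. For smooth $\mathbb A$, the cases $j=2,3$ are the classical regularity theorem for coercive systems with natural boundary conditions \cite[Theorem 4.18]{mclean}. We only need to follow the constants in its proof. One differentiates the weak equation $j-1$ times along vector fields tangent to $\partial\Omega$ and applies the case $j=1$. The missing normal derivatives are recovered from the equation in $\Omega$; their coefficient is invertible because coercivity implies the Legendre--Hadamard condition. This gives
\begin{align*}
\|w\|_2&\le C\left(\|\Lc w\|_{Z^2}+\|w\|_1+\big\||\nabla\mathbb A||\nabla w|\big\|_0\right)\ ,\\
\|w\|_3&\le C\left(\|\Lc w\|_{Z^3}+\|w\|_2+\big\||\nabla^2\mathbb A||\nabla w|+|\nabla\mathbb A|(|\nabla w|+|\nabla^2w|)\big\|_0\right)\ ,
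\end{align*}
with $C$ depending on $c$, $|\Lambda|$ and $\|\mathbb A\|_{L^\infty}$. The last terms are bounded by $C\|\mathbb A\|_{H^2}\|w\|_{W^{1,4}}$ and $C\|\mathbb A\|_{H^2}\|w\|_{W^{2,4}}$, respectively. They are absorbed by interpolation and the case $j=1$. For general $\mathbb A$, approximate it in $H^2$ by smooth tensors and pass to the weak limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.cauchy}]
We use the following result \cite[Theorem 5.1.1]{PS}. Let $X_1\subset X_0$ be densely embedded Banach spaces, and let $\mathcal U$ be open in $(X_0,X_1)_{1/2,2}$. Let $A:\mathcal U\to\mathcal L(X_1,X_0)$ and $F:\mathcal U\to X_0$ be locally Lipschitz, and let $A(y_0)$ have maximal $L^2$ regularity on bounded intervals. Then the problem $\dot y+A(y)y=F(y)$, $y(0)=y_0\in\mathcal U$, has a unique local solution in $H^1_tX_0\cap L^2_tX_1\cap C_t\,\mathcal U$.

To remove the nonlinear boundary condition, we take $b=\ddot\zeta-\dot\zeta$ as an unknown in place of the velocity. Put $\B(\zeta)=\D(\zeta)+\M$. This is coercive, and it is an isomorphism from $H^j$ to $Z^j$ for $j=1,2,3$. Equation \eqref{eq} says that $\dot\zeta$ equals
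\begin{equation}\label{vel}
v(\zeta,b):=-\B(\zeta)^{-1}\left(V'(\zeta)+\M b\right)\ .
\end{equation}
The map $(\zeta,b)\mapsto(\zeta,v(\zeta,b))$ is a homeomorphism from $\C\times L^2$ onto $\Pc$. Differentiating $\B v+V'+\M b=0$ in time and using $\dot v=b+v$, we obtain
\begin{equation}\label{sys}
\begin{aligned}
\dot\zeta+\B(\zeta)^{-1}\M b&=-\B(\zeta)^{-1}V'(\zeta)\ ,\\
\M\dot b+\B(\zeta)b&=-\B(\zeta)v-(\D'(\zeta)v)v-V''(\zeta)v\ ,\qquad v=v(\zeta,b)\ .
\end{aligned}
\end{equation}
Embed $L^2$ in $H^{-1}$ through $\M$, and take $X_0=H^3\times H^{-1}$, $X_1=H^3\times H^1$ and $\mathcal U=\C\times L^2$. The Lipschitz conditions follow from Lemmas \ref{l.reg} and \ref{l.ell}, since $v\in H^2\subset W^{1,4}$. The frozen linear system is triangular. Its second equation has maximal regularity by Lions' theorem for coercive forms, and the first one is then solved by integration. So \eqref{sys} has a unique local solution. For this solution, \eqref{vel} shows that $v\in H^1_tH^1$, and differentiating \eqref{vel} gives $\B(\dot v-b-v)=0$. Hence $b=\ddot\zeta-\dot\zeta$, and $\zeta$ solves \eqref{eq}.

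Suppose that the solution is confined on $[0,T)$ with $T<\infty$. The right side of the second equation in \eqref{sys} is then bounded in $H^{-1}$, and $\B$ is uniformly coercive. Testing with $b$ gives $b\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. Moreover $V'(\zeta)$ is bounded in $Z^3$, because $\zeta(t)$ is bounded in $H^3$ and stays in a compact subset of $\C^1\cap W^{2,4}$. By \eqref{vel} and Lemma \ref{l.ell}, $\dot\zeta\in L^2(0,T;H^3)$. So $(\zeta,b)$ has a limit in $\mathcal U$ as $t\to T$, and the solution can be continued.

The identities for $E$ and $L$ follow by testing \eqref{eq} with $\dot\zeta$ and with $e\times\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P.-A. Absil, K. Kurdyka, On the stable equilibrium points of gradient systems, \emph{Systems Control Lett.} 55 (2006), 573--577.

\bibitem{ball} J. M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.

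\bibitem{BH} D. Bambusi, E. Haus, Asymptotic stability of synchronous orbits for a gravitating viscoelastic sphere, \emph{Celestial Mech. Dynam. Astronom.} 114 (2012), 255--277; arXiv:1012.4974.

\bibitem{BS03} R. Beig, B. G. Schmidt, Static, self-gravitating elastic bodies, \emph{Proc. R. Soc. London A} 459 (2003), 109--115.

\bibitem{BS08} R. Beig, B. G. Schmidt, Celestial mechanics of elastic bodies, \emph{Math. Z.} 258 (2008), 381--394.

\bibitem{CLW} M. Cheng, Z. Lin, Y. Wang, Secular instability and the turning-point principle for rigidly rotating viscous stars, arXiv:2609.10098.

\bibitem{counselman} C. C. Counselman, Outcomes of tidal evolution, \emph{Astrophys. J.} 180 (1973), 307--316.

\bibitem{darwin} G. H. Darwin, The determination of the secular effects of tidal friction by a graphical method, \emph{Proc. R. Soc. London} 29 (1879), 168--181.

\bibitem{DGMZ} K. Disser, G. P. Galdi, G. Mazzone, P. Zunino, Inertial motions of a rigid body with a cavity filled with a viscous liquid, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 487--526.

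\bibitem{HJ} A. Haraux, M. A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems}, Springer, 2015.

\bibitem{HB} E. Haus, D. Bambusi, Asymptotic behavior of an elastic satellite with internal friction, \emph{Math. Phys. Anal. Geom.} 18 (2015); arXiv:1212.0816.

\bibitem{hut} P. Hut, Stability of tidal equilibrium, \emph{Astron. Astrophys.} 92 (1980), 167--170.

\bibitem{LM} M. Lewicka, P. B. Mucha, A local existence result for a system of viscoelasticity with physical viscosity, \emph{Evol. Equ. Control Theory} 2 (2013), 337--353; arXiv:1209.5584.

\bibitem{loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, I.H.E.S. notes, 1965.

\bibitem{mclean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{PF} M. Potier-Ferry, On the mathematical foundations of elastic stability theory. I, \emph{Arch. Ration. Mech. Anal.} 78 (1982), 55--72.

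\bibitem{PS} J. Pr\"uss, G. Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{RR17} C. Ragazzo, L. S. Ruiz, Viscoelastic tides: models for use in Celestial Mechanics, \emph{Celestial Mech. Dynam. Astronom.} 128 (2017), 19--59.

\bibitem{RR24} C. Ragazzo, L. Ruiz dos Santos, Spin-orbit synchronization and singular perturbation theory, arXiv:2402.10880.

\bibitem{SPM} J. C. Simo, T. A. Posbergh, J. E. Marsden, Stability of relative equilibria. Part II: Application to nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 115 (1991), 61--100.

\bibitem{simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\end{thebibliography}

\end{document}
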